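\documentclass[12pt,reqno]{article}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ffi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\tdr}{\overline{\partial}}
\newcommand{\Ll}{\mathscr{L}_{\varphi}}
\newcommand{\jp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of global existence for high-frequency waves under the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
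Touati proved that a semi-linear wave system with a null structure on $\R^{3+1}$ propagates outgoing high-frequency waves for all time, under a smallness condition which does not involve the wavelength. We give a shorter proof, under weaker assumptions on the data. The ansatz stops at second order and has no non-oscillating corrector, and one stability estimate controls both the background and the remainder. The uniform bounds on the remainder are obtained without losing any power of the wavelength, by varying the initial phase of the wave and using Kirchhoff's formula.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the result}

This article concerns rapidly oscillating solutions on $\R_+\times\R^3$ of the system
\begin{equation}\label{main}
\Box\Phi=Q(\dr\Phi,\dr\Phi),
\end{equation}
where $\Box=-\dr_t^2+\Delta$ and $Q$ is a null form. Our purpose is to simplify the proof of the main theorem of Touati's article \cite{Tou}. Here is an informal statement; the full one is Theorem \ref{thm main}.

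\begin{thm}[Touati]
Let $\ffi$ be a solution of \eqref{main} with regular localized data, and let $F_0$ be a regular amplitude supported in an annulus, both of size $\e\leq\e_0$. For every $\lambda\in(0,1]$, equation \eqref{main} has a global solution
\[
\Phi_\lambda=\ffi+\lambda F\cos\Big(\frac{t-r}{\lambda}\Big)+O_{L^\infty}(\e\lambda^2),
\]
where $F$ is obtained by transporting $F_0$ along the outgoing light rays.
\end{thm}

The threshold $\e_0$ is the same for all $\lambda$, whereas second derivatives of the data have size $\e/\lambda$. The small data theorems of Klainerman \cite{Kl86} and Christodoulou \cite{Chr} therefore do not apply. Touati's motivation was to model, globally in time, the high-frequency limits considered by Burnett \cite{Bur} in general relativity.

Expansions of this kind go back to Lax \cite{Lax} and Choquet-Bruhat \cite{CB}; see \cite{Rau} for an account. On bounded time intervals, oscillating solutions of equations with a null structure have recently been built by Nathe and S\'a Barreto \cite{NS}. Global solutions with large short pulse data are constructed in \cite{WY,MPY}, and for quasi-linear equations in \cite{ZZ}. The only earlier proof of the theorem above that we know of is the one in \cite{Tou}.

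\subsection{Strategy of proof}

The proof in \cite{Tou} loses four powers of $\lambda$ in passing from energy estimates to pointwise ones. To compensate, the solution is expanded to order at least four. This produces ten oscillating amplitudes, coupled with a non-oscillating corrector which solves a wave equation of its own. Three bootstrap arguments are then run, for the background, the corrector and the remainder.

We keep the outline of that proof: an ansatz, followed by Klainerman's vector fields \cite{Kl85} weighted by $\lambda$ and Alinhac's ghost weight \cite{Ali}. However, we stop the ansatz at order two. Only three amplitudes remain, each given by a linear ordinary differential equation, and there is no corrector. Two observations show that this is enough.

\subsubsection{Global existence from an error of order two}

The Klainerman--Sobolev inequality without additional weight needs only two vector fields. The derivatives tangent to the light cone need a third one, but interpolating with the energy lowers their cost from $\lambda^{-3}$ to $\lambda^{-5/3}$ and leaves the integrable decay $(1+t)^{-4/3}$. Hence an approximate solution with error $O(\e\lambda^2)$ is close to a global exact solution (Proposition \ref{prop stab}). This is a global counterpart, for \eqref{main}, of a theorem of Gu\`es \cite{Gues}. With $\lambda=1$ the same proposition yields the background $\ffi$.

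\subsubsection{Shifting the phase}

The remainder $h$ found in this way is $O(\e\lambda^2)$ in the energy norm, and the theorem asks for the same bound in $L^\infty$. A Sobolev embedding in $x$ would lose $\lambda^{-1/2}$. Instead, we solve the problem for all the phases $\frac{t-r}{\lambda}+\sigma$ at once. The vector field
\[
T=\dr_t-\lambda^{-1}\dr_\sigma
\]
commutes with the equation and annihilates the phase, so $Th$ obeys the same estimates as $h$. At each fixed $x$, Kirchhoff's formula bounds the $L^2_t$ norm of a wave by its energy. Finally, the frame $(T,\lambda\dr_t)$ has determinant one in the $(t,\sigma)$ plane, so the associated Sobolev embedding is uniform in $\lambda$ (Lemma \ref{lem phase}).

The ingredients of this step are known. Up to a change of variables, adding $\sigma$ is the singular equation method of Joly, M\'etivier and Rauch \cite{JMR}. Williams \cite{Wil} uses that method for boundary problems, with norms that are $L^\infty$ in the normal variable and Sobolev in the tangential and phase variables. The $L^\infty_xL^2_t$ estimate goes back to Morawetz \cite{Mor} and is one of the reversed Strichartz estimates of Beceanu and Goldberg \cite{BG}. Our contribution is to combine them so as to replace the higher orders of the expansion.

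\section{Preliminaries}

\subsection{Notations and function spaces}

Functions take values in $\R^d$. We write $\dr=(\dr_t,\nabla)$, $\jp{y}=(1+|y|^2)^{1/2}$, $\T=\R/2\pi\Z$, and
\[
r=|x|,\quad \omega=\frac xr,\quad q=r-t,\quad \xi=\dr(t-r)=(1,-\omega),\quad L=\dr_t+\dr_r,\quad \tdr_i=\dr_i+\omega_i\dr_t .
\]
Repeated indices are summed. As in \cite{Tou}, we consider the subsets $A^R=\{R^{-1}\leq q\leq R\}$ and $B^R=\{q\leq R\}$ of $\R_+\times\R^3$, we set $A^R_0=A^R\cap\{t=0\}$, and $H^m_\delta$ is the completion of $C_0^\infty(\R^3)$ for the norm $\sum_{|\beta|\leq m}\|\jp{x}^{\delta+|\beta|}\nabla^\beta f\|_{L^2}$. Throughout, $\lambda,\e\in(0,1]$. Implicit constants may depend on $Q$, on $R$ and on the number of derivatives, but never on $\lambda$, $\e$, $\sigma$ or the time interval.

\begin{mydef}
A null form is a bilinear map $Q:(\R^4\otimes\R^d)^2\to\R^d$ such that $Q(\zeta\otimes a,\zeta\otimes b)=0$ for all $a,b\in\R^d$ and all $\zeta\in\R^4$ with $\zeta_0^2=\zeta_1^2+\zeta_2^2+\zeta_3^2$.
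\end{mydef}

This covers the systems of \cite{Tou}, which are built from the classical forms $Q_0$ and $Q_{\alpha\beta}$. Symmetrizing $Q$ does not change \eqref{main}, so all null forms are taken symmetric in the proofs. Since $\dr f=\xi\otimes\dr_tf+(0,\tdr f)$, we have
\begin{equation}\label{null}
|Q(\dr f,\dr g)|\lesssim|\tdr f||\dr g|+|\dr f||\tdr g|.
\end{equation}

\subsection{Minkowski vector fields}

The letter $Z$ stands for any of
\[
\dr_t,\quad\dr_i,\quad S=t\dr_t+r\dr_r,\quad\Omega_{ij}=x_i\dr_j-x_j\dr_i,\quad\Omega_{0i}=t\dr_i+x_i\dr_t .
\]
We write $Z^I$ for a product of $|I|$ such fields, and $Z^I_\lambda=\lambda^{|I|}Z^I$. The identity $t\tdr_i=\Omega_{0i}+\omega_i(tS-x_j\Omega_{0j})/(t+r)$ gives
\begin{equation}\label{good}
(1+t)|\tdr f|\lesssim\sum_{|I|=1}|Z^If|.
\end{equation}
We have $[Z,\dr]=A_Z\dr$, where $A_Z$ is a constant matrix whose flow preserves the null cone. Thus $Q_Z=Q(A_Z\,\cdot,\cdot)+Q(\cdot,A_Z\,\cdot)$ is a null form, and with $c_Z\in\{0,2\}$,
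\begin{equation}\label{comm}
\Box Z=(Z+c_Z)\Box,\qquad ZQ(\dr f,\dr g)=Q(\dr Zf,\dr g)+Q(\dr f,\dr Zg)+Q_Z(\dr f,\dr g).
\end{equation}

\subsection{Useful estimates}

We call a function \emph{regular} if it is smooth and has compact support over each compact time interval. Besides Kirchhoff's formula and the Hardy and Sobolev inequalities, we quote two textbook results.
\begin{itemize}
\item \emph{The Klainerman--Sobolev inequality} \cite[Section 6.5]{Hor}. For regular $f$,
\begin{equation}\label{KS}
(1+t+r)\jp{q}^{1/2}|f(t,x)|\lesssim\sum_{|I|\leq2}\|Z^If(t)\|_{L^2}.
\end{equation}
\item \emph{Local theory} \cite[Section 6.4]{Hor}, \cite[Chapter 6]{Rau}. Two $C^2$ solutions of \eqref{main} whose data agree on a ball agree on its domain of dependence. Data in $C_0^\infty(\R^3_x\times\T_\sigma)$ give a regular solution on a maximal set $[0,t_*)\times\R^3\times\T$, and $t_*=\infty$ if $\dr\Phi$ is bounded there. (The parameter $\sigma$ may be viewed as one more space variable in the semi-linear symmetric hyperbolic system for $\dr\Phi$.)
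\end{itemize}
On a time interval starting at $0$, we use an energy norm and a decay norm:
\begin{align*}
\|f\|_X&=\|\dr f(0)\|_{L^2}+\|\Box f\|_{L^1_tL^2_x},\\
\|f\|_D&=\sup_{t,x}\Big((1+t)^{5/6}\jp{q}^{2/3}|\dr f|+(1+t)^{1/3}\sum_{|I|\leq1}|Z^If|\Big).
\end{align*}

\begin{lem}
For regular $f,g$ and any null form $Q$,
\begin{align}
\|\dr g\|_{L^\infty_tL^2_x}+\|\jp{q}^{-2/3}\tdr g\|_{L^2_{t,x}}&\lesssim\|g\|_X,\label{ghost}\\
\|Q(\dr f,\dr g)\|_{L^1_tL^2_x}&\lesssim\|f\|_D\|g\|_X,\label{bilinear}\\
\|f\|_D&\lesssim\lambda^{-2}\sum_{|I|\leq3}\|Z^I_\lambda f\|_X.\label{decay}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{ghost} is Alinhac's. The weight $w(q)=1+\int_{-\infty}^q\jp{s}^{-4/3}\dd s$ is bounded, and it suffices to integrate the identity
\[
\dr_t\big(w|\dr g|^2\big)-2\dr_i\big(w\,\dr_tg\cdot\dr_ig\big)+w'|\tdr g|^2=-2w\,\dr_tg\cdot\Box g .
\]
Next, \eqref{null} and \eqref{good} give
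\[
|Q(\dr f,\dr g)|\lesssim\|f\|_D\Big((1+t)^{-4/3}|\dr g|+(1+t)^{-5/6}\jp{q}^{-2/3}|\tdr g|\Big).
\]
Since $(1+t)^{-4/3}\in L^1_t$ and $(1+t)^{-5/6}\in L^2_t$, \eqref{bilinear} follows from \eqref{ghost}.

For \eqref{decay}, set $n(g)=\sum_{|I|\leq2}\|Z_\lambda^Ig\|_X$. By \eqref{KS} and \eqref{ghost},
\begin{equation}\label{KS2}
(1+t+r)\jp{q}^{1/2}|\dr g|\lesssim\lambda^{-2}n(g).
\end{equation}
As $\jp{q}\leq1+t+r$, the choice $g=f$ bounds the first term of $\|f\|_D$. For every $\rho>0$,
\[
|g(t,x)|\leq\frac1{4\pi}\int\frac{|\nabla g(t,y)|}{|x-y|^2}\dd y\lesssim\rho\|\nabla g(t)\|_{L^\infty}+\rho^{-1/2}\|\nabla g(t)\|_{L^2}.
\]
Taking $\rho=\lambda^{4/3}(1+t)^{2/3}$ and using \eqref{KS2} and \eqref{ghost}, we get $(1+t)^{1/3}|g|\lesssim\lambda^{-2/3}n(g)$. We apply this to $g=f$ and to $g=Zf=\lambda^{-1}(\lambda Z)f$. The total loss is at most $\lambda^{-5/3}\leq\lambda^{-2}$.
\end{proof}

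The next lemma gives no decay, but it loses no power of $\lambda$.

\begin{lem}\label{lem phase}
Let $f(t,x,\sigma)$ be regular on $\R_+\times\R^3\times\T$, and let $T=\dr_t-\lambda^{-1}\dr_\sigma$. Then
\[
\|f\|_{L^\infty}\lesssim\sup_{\sigma\in\T}\sum_{a,b\in\{0,1\}}\|(\lambda\dr_t)^bT^af(\cdot,\cdot,\sigma)\|_X .
\]
\end{lem}

\begin{proof}
The free wave with data $(g_0,g_1)$ is
\[
g(t,x)=\frac1{4\pi}\int_{\mathbb S^2}\big(g_0+t\nu\cdot\nabla g_0+tg_1\big)(x+t\nu)\dd\nu .
\]
By the Cauchy--Schwarz and Hardy inequalities,
\[
\int_0^\infty|g(t,x)|^2\dd t\lesssim\int_{\R^3}\Big(\frac{|g_0(y)|^2}{|y-x|^2}+|\nabla g_0(y)|^2+|g_1(y)|^2\Big)\dd y\lesssim\|\dr g(0)\|_{L^2}^2 .
\]
Duhamel's formula and Minkowski's inequality extend this to every regular $g$:
\begin{equation}\label{reversed}
\sup_x\|g(\cdot,x)\|_{L^2(\R_+)}\lesssim\|g\|_X .
\end{equation}

Now fix $(t_0,x,\sigma_0)$ and consider the map
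\[
[0,1]^2\to\R_+\times\T,\qquad(s_1,s_2)\mapsto(t,\sigma)=\big(t_0+s_1+\lambda s_2,\ \sigma_0-s_1/\lambda\big).
\]
It sends $\dr_{s_1}$ to $T$ and $\dr_{s_2}$ to $\lambda\dr_t$, and its Jacobian is $1$. It is injective, because two points with the same image satisfy $s_1-s_1'\in2\pi\lambda\Z$ and $|s_1-s_1'|=\lambda|s_2-s_2'|\leq\lambda$. The embedding $H^1(0,1)\subset C^0([0,1])$, used in $s_1$ and then in $s_2$, therefore gives
\[
|f(t_0,x,\sigma_0)|^2\lesssim\sum_{a,b\in\{0,1\}}\int_\T\int_0^\infty|(\lambda\dr_t)^bT^af(t,x,\sigma)|^2\dd t\dd\sigma .
\]
We conclude by applying \eqref{reversed} for each $\sigma$.
\end{proof}

\section{Main result}

The following is \cite[Theorem 3.1]{Tou}, where it is assumed that $N\geq26$ and $|\delta|<\frac12$.

\begin{thm}\label{thm main}
Let $d\geq1$, $N\geq14$, $R>0$, $\delta\geq-1$, and let $Q$ be a null form. There is $\e_0=\e_0(N,R,Q)>0$ with the following property. Suppose that $F_0\in C^{N-4}$ is supported in $A_0^R$, that $(\ffi_0,\ffi_1)\in H^{N+1}_\delta\times H^N_{\delta+1}$, and that
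\begin{equation}\label{small}
\|F_0\|_{C^{N-4}}+\|\ffi_0\|_{H^{N+1}_\delta}+\|\ffi_1\|_{H^N_{\delta+1}}\leq\e\leq\e_0 .
\end{equation}
For each $\lambda\in(0,1]$ there is a function $\tilde F_{0,\lambda}$, determined by $(\ffi_0,\ffi_1,F_0)$, supported in $A^R_0$ and satisfying $\|\tilde F_{0,\lambda}\|_{L^\infty}\lesssim\e$, such that \eqref{main} has a unique global solution $\Phi_\lambda\in C^2(\R_+\times\R^3,\R^d)$ with data
\begin{equation}\label{data}
\Phi_\lambda|_{t=0}=\ffi_0+\lambda F_0\cos\frac r\lambda,\qquad\dr_t\Phi_\lambda|_{t=0}=\ffi_1+F_0\sin\frac r\lambda+\lambda\tilde F_{0,\lambda}.
\end{equation}
This solution can be written
\[
\Phi_\lambda=\ffi+\lambda F\cos\Big(\frac{t-r}\lambda\Big)+\lambda^2\tilde F_\lambda,
\]
where
\begin{itemize}
\item $\ffi\in H^{N+1}_{\mathrm{loc}}(\R_+\times\R^3)$ solves \eqref{main} with data $(\ffi_0,\ffi_1)$, and $\|\dr Z^I\ffi\|_{L^\infty_tL^2_x}\lesssim\e$ for $|I|\leq N$;
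\item $F\in C^{N-4}(\R_+\times\R^3)$ is supported in $A^R$, equals $F_0$ at $t=0$, and solves
\begin{equation}\label{transport F}
\Big(\dr_t+\dr_r+\frac1r\Big)F=-\frac12\Big(Q(\xi\otimes F,\dr\ffi)+Q(\dr\ffi,\xi\otimes F)\Big);
\end{equation}
\item $\tilde F_\lambda$ is supported in $B^R$, with $|\tilde F_\lambda|\lesssim\e$ and $|\dr\tilde F_\lambda|\lesssim\e/\lambda$.
\end{itemize}
\end{thm}

\begin{remark}
Two items are written differently in \cite{Tou}. There, ``$\ffi\in H^{N+1}$'' refers to energy bounds on time slices, not to square integrability in time. Also, the right-hand side of \eqref{transport F} is printed there in a schematic form; we have tracked the sign and both arguments of $Q$. As a check, if $d=1$ and $Q(\dr\Phi,\dr\Phi)=-(\dr_t\Phi)^2+|\nabla\Phi|^2$, then $e^{-\Phi}$ is a free wave, and \eqref{transport F} says that $re^{-\ffi}F$ is constant along the rays.
\end{remark}

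\begin{remark}
Our $\tilde F_{0,\lambda}$ has fewer terms than the one constructed in \cite{Tou}, but the proof covers that choice too (Remark \ref{rem data}). The expansion to arbitrary order \cite[Theorem 4.1]{Tou}, from which the main theorem is deduced there, is neither used nor reproved here.
\end{remark}

\section{Construction of the ansatz}

We work with data $\ffi_0,\ffi_1,F_0$ in $C_0^\infty$, and remove this restriction at the end of the section.

\subsection{High-frequency expansion of the equation}

A \emph{profile} $P(t,x,\theta)$ is a trigonometric polynomial in $\theta$ with smooth coefficients supported in $A^R$. We write $P'=\dr_\theta P$, while $\dr P$, $ZP$ and $\Box P$ are taken at fixed $\theta$. We set
\[
[P](t,x,\sigma)=P\Big(t,x,\frac{t-r}\lambda+\sigma\Big),\qquad\sigma\in\T .
\]
Since $\xi$ is null and $\Box(t-r)=-2/r$,
\[
\dr[\lambda P]=[\xi\otimes P'+\lambda\dr P],\qquad\Box[\lambda P]=\big[-2(L+r^{-1})P'+\lambda\Box P\big].
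\]
Given a solution $\ffi$ of \eqref{main}, our approximate solution is
\begin{equation}\label{ansatz}
U=\ffi+\lambda[P],\qquad P=P_1+\lambda P_2,\qquad P_1=F\cos\theta,\qquad P_2=G\sin\theta+H\cos2\theta .
\end{equation}
Define the transport operator
\[
\Ll f=(L+r^{-1})f+Q(\dr\ffi,\xi\otimes f).
\]
Because $Q(\xi\otimes P',\xi\otimes P')=0$, the error $E=\Box U-Q(\dr U,\dr U)$ equals
\begin{equation}\label{expansion}
E=\Big[-2\Ll P'+\lambda\big(\Box P-2Q(\dr\ffi+\xi\otimes P',\dr P)\big)-\lambda^2Q(\dr P,\dr P)\Big].
\end{equation}

\subsection{The reduced system}

We choose $F,G,H$ so as to cancel the orders $\lambda^0$ and $\lambda^1$ in \eqref{expansion}, and look for an exact solution $U+h$. This leads to the following equations, to be solved in the order listed:
\begin{align}
\Box\ffi&=Q(\dr\ffi,\dr\ffi),&(\ffi,\dr_t\ffi)|_{t=0}&=(\ffi_0,\ffi_1),\label{eq phi}\\
\Ll F&=0,&F|_{t=0}&=F_0,\label{eq F}\\
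\Ll G&=\tfrac12\Box F-Q(\dr\ffi,\dr F),&G|_{t=0}&=0,\label{eq G}\\
\Ll H&=-\tfrac14Q(\xi\otimes F,\dr F),&H|_{t=0}&=0,\label{eq H}\\
\Box h&=Q(\dr h+2\dr U,\dr h)-E,&(h,\dr_th)|_{t=0}&=(0,0).\label{eq h}
\end{align}
Under \eqref{eq F}--\eqref{eq H}, what is left of \eqref{expansion} is
\begin{equation}\label{error}
E=\lambda^2\Big[\Box P_2-2Q(\dr\ffi+\xi\otimes P',\dr P_2)-2Q(\xi\otimes P_2',\dr P_1)-Q(\dr P,\dr P)\Big].
\end{equation}
Among the five unknowns, only $h$ depends on $\lambda$ and $\sigma$.

\begin{thm}\label{thm reduced}
Let the data be as in Theorem \ref{thm main} and belong to $C^\infty_0$. If $\e_0$ is small enough, then \eqref{eq phi}--\eqref{eq h} has a global regular solution, smooth also in $\sigma$, and:
\begin{itemize}
\item[(a)] $\|Z^I\ffi\|_X\lesssim\e$ for $|I|\leq N$;
\item[(b)] $F,G,H$ are supported in $A^R$, and $|Z^I(F,G,H)|\lesssim\e/r$ for $|I|\leq8$;
\item[(c)] for every $\sigma$, $h$ is supported in $B^R$, and $\|Z^I_\lambda(h,Th)\|_X\lesssim\e\lambda^2$ for $|I|\leq5$.
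\end{itemize}
\end{thm}

We prove this in Section \ref{sec global}, after deducing the main result from it.

\begin{proof}[Proof of Theorem \ref{thm main}]
Uniqueness is part of the local theory. For data in $C_0^\infty$, let $\Phi_\lambda=(U+h)|_{\sigma=0}$. It solves \eqref{main}. Since $G$, $H$, $h$ and $\dr_th$ vanish at $t=0$, it has the data \eqref{data} with
\begin{equation}\label{F0}
\tilde F_{0,\lambda}=\Big(\dr_tF\cos\frac r\lambda-\lambda\dr_tG\sin\frac r\lambda+\lambda\dr_tH\cos\frac{2r}\lambda\Big)\Big|_{t=0}.
\end{equation}
By (b), this function is supported in $A^R_0$ and is $O(\e)$. The claims on $\ffi$ and $F$ follow from (a), \eqref{ghost}, (b) and \eqref{eq F}. Lemma \ref{lem phase}, applied to $h$ and to $\lambda\dr h$, and (c) give
\[
|h|+\lambda|\dr h|\lesssim\e\lambda^2 .
\]
Together with (b), this proves the claims on $\tilde F_\lambda=([P_2]+\lambda^{-2}h)|_{\sigma=0}$.

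General data are limits, in the norms of \eqref{small}, of $C_0^\infty$ data with amplitude supported in $A_0^R$. (For $F_0$, squeeze the annulus slightly in the radial direction and mollify.) Fix $\lambda$. By (a)--(c) and \eqref{decay}, the corresponding functions $\ffi,F,G,H,h|_{\sigma=0}$ are bounded in $C^3$, so a subsequence converges in $C^2_{\mathrm{loc}}$. The equations, the supports, the bounds and \eqref{F0} pass to the limit, the energy bounds by weak compactness. The limits $\ffi,F,G,H$ are determined by the data through \eqref{eq phi}--\eqref{eq H}. Finally, $\ffi\in H^{N+1}_{\mathrm{loc}}\subset C^{N-2}$. Thus \eqref{eq F} is a linear differential equation along the rays with $C^{N-3}$ coefficients and $C^{N-4}$ data, and $F\in C^{N-4}$.
\end{proof}

\section{Global existence for the reduced system}\label{sec global}

\subsection{A stability estimate}

\begin{prop}\label{prop stab}
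Let $m\geq5$ and let $Q$ be a null form. Let $U,E,h$ be any regular functions on $[0,t_*)\times\R^3$ such that $\Box h=Q(\dr h+2\dr U,\dr h)-E$ and
\[
\sum_{|I|\leq m}\Big(\|Z^I_\lambda U\|_D+\lambda^{-2}\|Z^I_\lambda E\|_{L^1_tL^2_x}+\lambda^{-2}\|\dr Z^I_\lambda h(0)\|_{L^2}\Big)\leq\eta .
\]
If $\eta>0$ is small enough, depending only on $m$ and $Q$, then
\[
\sum_{|I|\leq m}\|Z^I_\lambda h\|_X\lesssim\eta\lambda^2,\qquad\sum_{|I|\leq m-3}\|Z^I_\lambda h\|_D\lesssim\eta .
\]
\end{prop}

\begin{proof}
Take all norms on $[0,\tau]$ with $\tau<t_*$, and set $\mu(\tau)=\lambda^{-2}\sum_{|I|\leq m}\|Z^I_\lambda h\|_X$. This function is continuous and $\mu(0)\leq\eta$. By \eqref{decay},
\begin{equation}\label{low}
\|Z^J_\lambda h\|_D\lesssim\mu\qquad\text{for }|J|\leq m-3 .
\end{equation}
Let $|I|\leq m$. By \eqref{comm}, $\Box Z^I_\lambda h$ is a linear combination, with coefficients bounded uniformly in $\lambda$, of terms
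\[
Z^J_\lambda E,\qquad\tilde Q(\dr Z^J_\lambda U,\dr Z^K_\lambda h),\qquad\tilde Q(\dr Z^J_\lambda h,\dr Z^K_\lambda h),
\]
where $|J|+|K|\leq m$ and $\tilde Q$ ranges over a fixed finite set of null forms. In the last term we may assume $|J|\leq\lfloor m/2\rfloor\leq m-3$. Hence \eqref{bilinear} and \eqref{low} give
\[
\mu\leq C(\eta+\eta\mu+\mu^2)
\]
for some $C=C(m,Q)\geq1$. If $(2C+4C^2)\eta<1$, then $\mu$ cannot take the value $2C\eta$. So $\mu<2C\eta$ on $[0,t_*)$, and \eqref{low} gives the second bound.
\end{proof}

\subsection{The background wave equation}

Let $\ffi$ be the maximal solution of \eqref{eq phi} and $v=\dr\ffi$. We first check that, for space-time multi-indices $|\alpha|\leq N$,
\begin{equation}\label{init phi}
\|\jp{x}^{|\alpha|}\dr^\alpha v(0)\|_{L^2}\lesssim\e .
\end{equation}
We use induction on the number of time derivatives. If there are none, \eqref{init phi} follows from \eqref{small} and $\delta\geq-1$. By the equation, $\dr^\beta\dr_tv$ is a combination of $\dr^\beta\nabla v$ and of products $\dr^{\beta_1}v\,\dr^{\beta_2}v$ with $\beta_1+\beta_2=\beta$ and $|\beta_1|\leq|\beta_2|$. As $|\beta_1|+2\leq N$, we can bound the first factor using $\|\jp{x}^{k+1}f\|_{L^\infty}\lesssim\|f\|_{H^2_k}$ with $k=|\beta_1|$, which follows from Sobolev's inequality on balls of radius $\jp{x}/2$. This closes the induction.

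By \eqref{init phi}, $\|\dr Z^I\ffi(0)\|_{L^2}\lesssim\e$ for $|I|\leq N$. Proposition \ref{prop stab}, with $\lambda=1$, $m=N$, $U=E=0$ and $h=\ffi$, gives (a) and
\begin{equation}\label{decay phi}
\|Z^I\ffi\|_D\lesssim\e\qquad\text{for }|I|\leq11 .
\end{equation}
In particular $\dr\ffi$ is bounded, so $\ffi$ is global.

\subsection{The transport equations}

In this subsection all estimates are on $A^R$, where $r\simeq1+t$ and $|q|\lesssim1$. We write $f=O_k(b)$ if $|Z^If|\lesssim b$ there for all $|I|\leq k$.

This notion is unchanged if the fields $Z$ are replaced by $rL$, $\dr_r$ and $\Omega_{ij}$. Indeed, $\dr_r=\omega_i\dr_i$ and
\begin{gather*}
\dr_t=\tfrac1r(rL)-\dr_r,\qquad\dr_i=\omega_i\dr_r+\tfrac1r\omega_j\Omega_{ji},\\
S=rL-q\dr_t,\qquad\Omega_{0i}=\omega_i(rL-q\dr_r)+\big(1-\tfrac qr\big)\omega_j\Omega_{ji}.
\end{gather*}
So each family is a combination of the other with coefficients polynomial in $(q,\omega,1/r)$. Such polynomials are bounded on $A^R$, and they form an algebra stable under $rL$, $\dr_r$ and $\Omega_{ij}$. In particular $q,\omega=O_k(1)$ for all $k$, and likewise $r^s=O_k(r^s)$.

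If $f=O_{k+1}(a)$ and $g=O_{k+1}(b)$, then
\begin{equation}\label{rule}
Q(\dr f,\dr g)=O_k(ab/r),\qquad Q(\xi\otimes f,\dr g)=O_k(ab/r).
\end{equation}
The first bound follows from \eqref{null}, \eqref{good} and \eqref{comm}. The second follows from the first, since $\xi\otimes f=-f_j\,\dr(qe_j)$, where $(e_j)$ is the canonical basis of $\R^d$. By \eqref{decay phi}, $\ffi=O_{11}(\e r^{-1/3})$. Hence the matrix $M$ defined by $Mf=Q(\dr\ffi,\xi\otimes f)$ satisfies
\[
M=O_{10}(\e r^{-4/3}).
\]

\begin{lem}\label{lem transport}
Let $2\leq k\leq10$. Let $f_0$ and $p$ be smooth and supported in $A^R_0$ and $A^R$ respectively, with $\|f_0\|_{C^k}\lesssim\e$ and $p=O_k(\e r^{-7/3})$. Then $\Ll f=p$, $f|_{t=0}=f_0$ has a unique smooth solution supported in $A^R$, and
\[
f=O_k(\e r^{-1}),\qquad\Box f=O_{k-2}(\e r^{-7/3}).
\]
\end{lem}

\begin{proof}
For $g=rf$ the equation reads
\begin{equation}\label{ode}
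Lg=-Mg+rp .
\end{equation}
In the coordinates $(t,q,\omega)$ on $\{q>0\}$, this is a linear differential equation in $t$ with parameters $(q,\omega)$. This gives existence, uniqueness, smoothness and the support.

We show that $g=O_j(\e)$ for $0\leq j\leq k$ by induction, there being no hypothesis when $j=0$. Let $Y$ be a product of $j$ fields among $rL,\dr_r,\Omega_{i\ell}$.
\begin{itemize}
\item Suppose that $Y$ contains $rL$. Since $[\Omega_{i\ell},rL]=0$ and $[\dr_r,rL]=r^{-1}(rL)$, we can move this factor to the right, up to shorter products with bounded coefficients. By \eqref{ode} and the induction hypothesis, $rLg=O_{j-1}(\e)$. So $|Yg|\lesssim\e$.
\item Otherwise $Y$ commutes with $L$ and contains no time derivative. Then $|Yg|\lesssim\e$ at $t=0$, and $|LYg|\lesssim\e r^{-4/3}(1+|Yg|)$ by \eqref{ode} and the induction hypothesis. As $r^{-4/3}$ is integrable along the rays, Gronwall's lemma gives $|Yg|\lesssim\e$.
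\end{itemize}
Thus $g=O_k(\e)$, and \eqref{ode} yields $Lg=O_k(\e r^{-4/3})$. The bound on $\Box f$ follows from
\[
r\Box f=(\dr_r-\dr_t)Lg+r^{-2}\sum_{i<j}\Omega_{ij}^2g .\qedhere
\]
\end{proof}

With $k=10$, the lemma solves \eqref{eq F} and gives $F=O_{10}(\e r^{-1})$ and $\Box F=O_8(\e r^{-7/3})$. By \eqref{rule}, the right-hand sides of \eqref{eq G} and \eqref{eq H} are then $O_8(\e r^{-7/3})$. With $k=8$, the lemma gives
\begin{equation}\label{GH}
G,H=O_8(\e r^{-1}),\qquad\Box G,\Box H=O_6(\e r^{-7/3}).
\end{equation}
This proves (b).

\subsection{The equation for the remainder}

Let $\Phi$ be the maximal solution of \eqref{main} on $[0,t_*)\times\R^3\times\T$ with the same Cauchy data as $U$. Then $h=\Phi-U$ solves \eqref{eq h}. Outside $B^R$ we have $\Phi=\ffi=U$ by finite speed of propagation, so $h$ is supported in $B^R$. Set
\[
\mathbf h=(h,Th),\qquad\mathbf U=(U,TU),\qquad\mathbf E=(E,TE).
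\]
The field $T$ has constant coefficients. Applying it to \eqref{eq h}, we find
\begin{equation}\label{doubled}
\Box\mathbf h=\mathbf Q(\dr\mathbf h+2\dr\mathbf U,\dr\mathbf h)-\mathbf E,
\end{equation}
where
\[
\mathbf Q\big((V,\dot V),(W,\dot W)\big)=\big(Q(V,W),\,Q(\dot V,W)+Q(V,\dot W)\big)
\]
is a symmetric null form for $\R^{2d}$-valued functions. We fix $\sigma$ and check the three hypotheses of Proposition \ref{prop stab} for \eqref{doubled}, with $m=5$.

\subsubsection{The error and the approximate solution}

For any profile $\Pi$,
\[
T[\Pi]=[\dr_t\Pi],\qquad\lambda Z[\Pi]=[\lambda Z\Pi-(Zq)\Pi'] .
\]
So if $\Pi$ has bounded degree and its coefficients are $O_k(b)$, then $|Z^I_\lambda T^a[\Pi]|\lesssim b$ whenever $|I|+a\leq k$.

By \eqref{rule} and \eqref{GH}, the profile in \eqref{error} has coefficients $O_6(\e r^{-7/3})$. The time slices of $A^R$ have volume $O((1+t)^2)$. Hence, for $|I|\leq5$,
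\begin{equation}\label{bound E}
|Z^I_\lambda\mathbf E|\lesssim\e\lambda^2(1+t)^{-7/3},\qquad\|Z^I_\lambda\mathbf E\|_{L^1_tL^2_x}\lesssim\int_0^\infty\frac{\e\lambda^2\dd t}{(1+t)^{4/3}}\lesssim\e\lambda^2 .
\end{equation}
The coefficients of $P$ are $O_8(\e r^{-1})$. The factor $\lambda$ in front of $[P]$ pays for one more vector field, so $|Z^JZ^I_\lambda T^a(\lambda[P])|\lesssim\e(1+t)^{-1}$ for $|J|\leq1$, $a\leq1$ and $|I|\leq5$. Since $q$ is bounded on the support of $[P]$ and $T\ffi=\dr_t\ffi$, this and \eqref{decay phi} give
\begin{equation}\label{bound U}
\|Z^I_\lambda\mathbf U\|_D\lesssim\e\qquad\text{for }|I|\leq5 .
\end{equation}

\subsubsection{The initial energy and the conclusion}

At $t=0$ we have $h=\dr_th=0$ for all $\sigma$, and therefore $\dr_t^2h=E$. Thus the Cauchy data for \eqref{doubled} are $\mathbf h=0$ and $\dr_t\mathbf h=(0,E)$. We claim that
\begin{equation}\label{init h}
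|(\lambda\dr)^\alpha\dr\mathbf h|\lesssim\e\lambda^2\qquad\text{at }t=0,\text{ for }|\alpha|\leq5 .
\end{equation}
If $\alpha$ contains no time derivative, this follows from \eqref{bound E}. By \eqref{doubled}, $\lambda\dr_t\dr\mathbf h$ is a combination of $\lambda\nabla\dr\mathbf h$, $\lambda\mathbf E$ and $\lambda\mathbf Q(\dr\mathbf h+2\dr\mathbf U,\dr\mathbf h)$. Moreover $|(\lambda\dr)^\beta\mathbf E|\lesssim\e\lambda^2$ and $|(\lambda\dr)^\beta\dr\mathbf U|\lesssim\e$ for $|\beta|\leq5$, by \eqref{bound E} and \eqref{bound U}. So \eqref{init h} follows from the Leibniz rule, by induction on the number of time derivatives. As $\mathbf h$ is supported in $B^R$, we deduce that
\[
\|\dr Z^I_\lambda\mathbf h(0)\|_{L^2}\lesssim\e\lambda^2\qquad\text{for }|I|\leq5 .
\]

Proposition \ref{prop stab} now applies with $\eta=C\e$, uniformly in $\sigma$. It gives the bound in (c) on $[0,t_*)$, as well as $\|\mathbf h\|_D\lesssim\e$. By this and \eqref{bound U}, $\dr\Phi$ is bounded, so $t_*=\infty$. This completes the proof of Theorem \ref{thm reduced}, and hence of Theorem \ref{thm main}.\qed

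\begin{remark}\label{rem data}
Theorem \ref{thm main} remains true if one adds $\lambda^2g$ to \eqref{F0}, where $g\in C^6$ is supported in $A_0^R$, may depend on $\lambda$, and satisfies $|(\lambda\nabla)^\alpha g|\lesssim\e$ for $|\alpha|\leq6$. Indeed, by the same approximation we may take $g$ smooth, and we prescribe $\dr_th|_{t=0}=\lambda^3g$ in \eqref{eq h}. The Cauchy data for \eqref{doubled} become
\[
\mathbf h=(0,\lambda^3g),\qquad\dr_t\mathbf h=\big(\lambda^3g,\ E-Q(\dr h+2\dr U,\dr h)\big).
\]
They still satisfy \eqref{init h} for spatial $\alpha$, and the rest of the proof is unchanged. The oscillating amplitudes of orders one and two in \cite{Tou} are $F$, $G$ and $H$, and those of higher order contribute such a term $g$ to the data. So the argument also covers the very solutions constructed there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ali} S. Alinhac. The null condition for quasilinear wave equations in two space dimensions I. \emph{Invent. Math.}, 145:597--618, 2001.

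\bibitem{BG} M. Beceanu and M. Goldberg. Strichartz estimates and maximal operators for the wave equation in $\R^3$. \emph{J. Funct. Anal.}, 266:1476--1510, 2014.

\bibitem{Bur} G. A. Burnett. The high-frequency limit in general relativity. \emph{J. Math. Phys.}, 30:90--96, 1989.

\bibitem{CB} Y. Choquet-Bruhat. Ondes asymptotiques et approch\'ees pour des syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{J. Math. Pures Appl.}, 48:117--158, 1969.

\bibitem{Chr} D. Christodoulou. Global solutions of nonlinear hyperbolic equations for small initial data. \emph{Comm. Pure Appl. Math.}, 39:267--282, 1986.

\bibitem{Gues} O. Gu\`es. D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires. \emph{Asymptotic Anal.}, 6:241--269, 1993.

\bibitem{Hor} L. H\"ormander. \emph{Lectures on Nonlinear Hyperbolic Differential Equations}. Springer, 1997.

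\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch. Coherent and focusing multidimensional nonlinear geometric optics. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 28:51--113, 1995.

\bibitem{Kl85} S. Klainerman. Uniform decay estimates and the Lorentz invariance of the classical wave equation. \emph{Comm. Pure Appl. Math.}, 38:321--332, 1985.

\bibitem{Kl86} S. Klainerman. The null condition and global existence to nonlinear wave equations. \emph{Lectures in Appl. Math.}, 23:293--326, 1986.

\bibitem{Lax} P. D. Lax. Asymptotic solutions of oscillatory initial value problems. \emph{Duke Math. J.}, 24:627--646, 1957.

\bibitem{MPY} S. Miao, L. Pei and P. Yu. On classical global solutions of nonlinear wave equations with large data. \emph{Int. Math. Res. Not.}, 2019(19):5859--5913, 2019.

\bibitem{Mor} C. S. Morawetz. Time decay for the nonlinear Klein--Gordon equation. \emph{Proc. Roy. Soc. London Ser. A}, 306:291--296, 1968.

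\bibitem{NS} J. Nathe and A. S\'a Barreto. The recovery of semilinear potentials satisfying null conditions from scattering data. arXiv:2601.15997, 2026.

\bibitem{Rau} J. Rauch. \emph{Hyperbolic Partial Differential Equations and Geometric Optics}. American Mathematical Society, 2012.

\bibitem{Tou} A. Touati. Global existence of high-frequency solutions to a semi-linear wave equation with a null structure. \emph{Asymptot. Anal.}, 131:541--582, 2023. Theorem numbers refer to arXiv:2109.15204.

\bibitem{WY} J. Wang and P. Yu. A large data regime for nonlinear wave equations. \emph{J. Eur. Math. Soc.}, 18:575--622, 2016.

\bibitem{Wil} M. Williams. Singular pseudodifferential operators, symmetrizers, and oscillatory multidimensional shocks. \emph{J. Funct. Anal.}, 191:132--209, 2002.

\bibitem{ZZ} Z. Zhang and Y. Zhou. Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition. arXiv:2608.29500, 2026.

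\end{thebibliography}

\end{document}
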